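\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\chiB}{\chi_{\mathrm{B}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\Tup}{\mathcal{T}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\res}{\mathbin{\restriction}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The $2n+1$ problem reduces to locally finite forests}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{03E15; 03E60, 05C15, 06A07}
\keywords{Borel chromatic number; graphs generated by functions;
Borel determinacy; well-quasi-order; hyperfinite forest}

\begin{document}

\begin{abstract}
Let $u(n)$ be the largest finite Borel chromatic number of a graph
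generated by $n$ Borel functions. The $2n+1$ problem asks whether
$u(n)=2n+1$, and this bound was recently proved for bounded-to-one
functions. We show that the next case is already the whole problem:
$u(n)$ is attained by $n$ finite-to-one functions whose graph is a
hyperfinite forest. More generally, every local problem about $n$
functions has an instance that is a locally finite hyperfinite forest
and whose Borel solvability implies that of all instances, including
those with short cycles and uncountable fibers. The proof combines
Marks's games with the well-quasi-ordering of finite-valued Borel maps
under Lipschitz reducibility. We also show that $u-1$ is
superadditive. We do not determine the value of $u(n)$.
\end{abstract}

\maketitle

\section{Statement and context}

Throughout, $n\ge1$. Given Borel self-maps $F_0,\dots,F_{n-1}$ of a
standard Borel space $X$, we write $G_F$ for the graph whose edges are
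the pairs $\{x,F_i(x)\}$ with $F_i(x)\ne x$, and $\chiB(G_F)$ for its
Borel chromatic number. Following \cite{Wang}, let
\[
   u(n)=\sup\{\chiB(G_F):\chiB(G_F)<\aleph_0\},
\]
the supremum being over all such families of $n$ maps. A locally
countable Borel graph is \emph{hyperfinite} if its connectedness
relation is the union of an increasing sequence of Borel equivalence
relations with finite classes.

The complete graph $K_{2n+1}$ is generated by $n$ functions, so
$u(n)\ge2n+1$. The question whether equality holds goes back to
Kechris, Solecki, and Todor\v{c}evi\'c \cite[4.9]{KST} and is
\cite[Problem~5.8]{KM}. It is known that $u(1)=3$ \cite{KST}, that
$u(2)=5$ and $u(3)\le8$ \cite{Pal}, and that $u(n)=O(n^{3/2})$
\cite{Wang}. Pelayo G\'omez proved that $2n+1$ colors always suffice
for measurable colorings \cite{PG1} (see also \cite{BHSW}) and for
Baire-measurable colorings \cite{PG2}. Building on the measurable
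argument, Chen \cite[Theorem~1.3]{Chen} obtained Borel
$(2n+1)$-colorings when the $F_i$ are bounded-to-one. In the other
direction, Marks \cite{Marks} showed that forests of bounded degree
can require $2n+1$ Borel colors. His method was extended to
hyperfinite graphs in \cite{CJMST} and recast in \cite{BCG}.

Chen's algorithm lets each point inspect its preimages, which cannot
be done in a Borel way for general functions. It is therefore natural
to treat finite-to-one functions as an intermediate case, and forests
as a simpler case still. We show that neither is any easier than the
general problem.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $m\ge2$ there are $n$ finite-to-one Borel
functions whose graph $G_{n,m}$ is acyclic and hyperfinite and
satisfies
\[
   \chiB(G_{n,m})=\min\{m,u(n)\}.
\]
Thus $u(n)$ is attained by a locally finite hyperfinite forest, and
\cite[Problem~5.8]{KM} has a positive answer for $n$ if and only if
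the single forest $G_{n,2n+2}$ has a Borel $(2n+1)$-coloring.
\end{theorem}

Theorem~\ref{thm:main} is a case of a transfer principle that has
nothing to do with proper colorings. A \emph{local problem} $\Pi$
consists of:
\begin{itemize}
\item a nonempty countable set $\Sigma$ of \emph{types};
\item a set $\Tup\subseteq\Sigma^{n+1}$ of tuples
$t=(\tau;\sigma_0,\dots,\sigma_{n-1})$, with every type occurring as
the first entry of some tuple;
\item a nonempty finite set $K$ of \emph{colors}, and a relation
$R_t\subseteq K^{n+1}$ for each $t\in\Tup$.
\end{itemize}
An \emph{instance} is a standard Borel space $X$ with Borel maps
$F_0,\dots,F_{n-1}\colon X\to X$ and $h\colon X\to\Sigma$ such that
\[
   t(x)=\bigl(h(x);h(F_0(x)),\dots,h(F_{n-1}(x))\bigr)\in\Tup
   \qquad(x\in X).
\]
A \emph{solution} is a map $c\colon X\to K$ such that
$\bigl(c(x);c(F_0(x)),\dots,c(F_{n-1}(x))\bigr)\in R_{t(x)}$ for all
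$x$.

Put $\Baire=\N^\N$. A map $\theta\colon\Baire\to\Baire$ is
\emph{Lipschitz} if, for every $d$, $\theta(z)\res d$ depends only on
$z\res d$. A map $\Phi\colon\Baire^\ell\to\Baire$ is a
\emph{contraction} if, for every $d$,
$\Phi(z_0,\dots,z_{\ell-1})\res(d+1)$ depends only on
$z_0\res d,\dots,z_{\ell-1}\res d$. A \emph{scheme} for $\Pi$ consists
of Borel maps $P_\tau\colon\Baire\to K$ for $\tau\in\Sigma$ and
contractions $\Phi_t\colon\Baire^n\to\Baire$ for $t\in\Tup$ such that
\begin{equation}\label{eq:scheme}
 \bigl(P_\tau(\Phi_t(z_0,\dots,z_{n-1}));\,
       P_{\sigma_0}(z_0),\dots,P_{\sigma_{n-1}}(z_{n-1})\bigr)\in R_t
\end{equation}
for all $t=(\tau;\sigma_0,\dots,\sigma_{n-1})\in\Tup$ and all
$z_0,\dots,z_{n-1}\in\Baire$.

\begin{theorem}\label{thm:transfer}
Every local problem $\Pi$ has an instance $X_\Pi$, depending only on
$\Sigma$ and $\Tup$, whose functions are finite-to-one, whose graph is
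acyclic and hyperfinite, and for which the following are equivalent:
\begin{enumerate}
\item[(a)] $X_\Pi$ has a Borel solution;
\item[(b)] $\Pi$ has a scheme;
\item[(c)] every instance of $\Pi$ has a Borel solution.
\end{enumerate}
\end{theorem}

Schemes also allow us to compare different numbers of functions.

\begin{corollary}\label{cor:super}
For all $n,n'\ge1$ we have $u(n+n')\ge u(n)+u(n')-1$. In particular
$u(n+1)\ge u(n)+2$, so the $n$ for which $u(n)=2n+1$ form an initial
segment of the positive integers.
\end{corollary}

\begin{remark}[scope]
We do not decide whether $u(n)=2n+1$. Theorem~\ref{thm:main} says that
any upper bound proved for locally finite hyperfinite forests holds
for arbitrary Borel functions, and that any lower bound for arbitrary
Borel functions is realized on such a forest. These forests have
chromatic number $2$, and their measurable and Baire-measurable
chromatic numbers are at most $3$ by \cite{CM}.
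Theorem~\ref{thm:transfer} gives the same reduction for defective,
list, and correspondence colorings: the type of a point records its
initial color together with its list or its matchings.
\end{remark}

\begin{remark}[the degrees]
In $X_\Pi$ a point of small degree can have an image of arbitrarily
large degree. Without this feature there is a linear bound. Indeed,
suppose that $G_F$ is locally finite and that, for some
$\varphi\colon\N\to\N$, adjacent points satisfy
$\deg(y)\le\varphi(\deg(x))$. Cut $\N$ into finite intervals so that
the degrees of adjacent points lie in equal or consecutive intervals.
Chen's theorem applies to the points with degrees in any one interval,
and alternating between two palettes gives $\chiB(G_F)\le4n+2$.
\end{remark}

\begin{remark}[the method]
The games in which two players build a labeled tree, and the device of
playing winning strategies against each other, are due to Marks
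\cite{Marks}. Corollary~\ref{cor:super} is modeled on his inequality
for free products. Indexing the games by the points of an auxiliary
graph, in order to obtain acyclicity and hyperfiniteness, follows
\cite{CJMST,BCG}. In those arguments a player tries to force or to
avoid a fixed set of colors at the root. The new step here is to ask
a player to \emph{simulate an arbitrary Borel map} with the color of
the root. There are uncountably many such tasks. The
well-quasi-ordering theorem of van Engelen, Miller, and Steel
\cite{EMS} reduces the impossible ones to finitely many, and finitely
many preimages can then obstruct all of them at once. How many are
needed depends on the solution, which is why the degrees are finite
but unbounded.
\end{remark}

\section{The proof}

Fix a local problem $\Pi$, and identify each $k\in\N$ with
$\{0,\dots,k-1\}$. Besides Borel determinacy \cite{Martin}, we use the
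following classical facts.

\begin{enumerate}
\item[(F1)] A Borel map from the space of infinite subsets of $\N$ to
a finite set is constant on the infinite subsets of some infinite set
\cite{GP}.
\item[(F2)] A well-founded $\boldsymbol\Sigma^1_2$ relation on a
Polish space has rank less than $\omega_2$ (Kunen--Martin; see
\cite[Section~2G]{Mos}).
\item[(F3)] A countable Borel equivalence relation on a Polish space
is hyperfinite on an invariant comeager Borel set
\cite[Theorem~12.1]{KMi}.
\item[(F4)] Under Martin's axiom $\MA$, a union of $\aleph_1$ meager
subsets of Cantor space is meager, and every $\boldsymbol\Sigma^1_2$
set has the Baire property \cite{MS}.
\item[(F5)] Some forcing extension satisfies $\MA$, and
$\boldsymbol\Sigma^1_2$ statements are absolute between the universe
and its forcing extensions \cite[Theorems~16.13 and~25.20]{Jech}.
\end{enumerate}
Martin's axiom is used only inside the proof and is removed by (F5).
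All the results above are theorems of ZFC.

\begin{lemma}[fixed points]\label{lem:fixed}
Let $F_0,\dots,F_{\ell-1}$ be Borel self-maps of a standard Borel
space $X$. Let $x\mapsto\Phi_x$ be an assignment of contractions
$\Baire^\ell\to\Baire$ that is constant on each piece of a countable
Borel partition of $X$. Then there is a Borel map $x\mapsto z_x$ from
$X$ to $\Baire$ such that
\[
   z_x=\Phi_x\bigl(z_{F_0(x)},\dots,z_{F_{\ell-1}(x)}\bigr)
   \qquad(x\in X).
\]
\end{lemma}

\begin{proof}
The equation prescribes $z_x(d)$ in terms of $\Phi_x$ and the finite
sequences $z_{F_i(x)}\res d$. So it defines the maps $x\mapsto z_x(d)$
by recursion on $d$, and each of them is Borel by induction.
\end{proof}

For Borel maps $P,Q\colon\Baire\to K$, write $P\le Q$ if
$P=Q\circ\theta$ for some Lipschitz $\theta$. This is a quasi-order,
and its equivalence classes are called \emph{Lipschitz degrees}. We
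include the proof of the next lemma because we need it for Lipschitz,
rather than continuous, reductions.

\begin{lemma}[finite bases; essentially \cite{EMS}]\label{lem:wqo}
Every set $\mathcal S$ of Borel maps $\Baire\to K$ has a finite subset
$\mathcal S_0$ such that each $Q\in\mathcal S$ satisfies $P\le Q$ for
some $P\in\mathcal S_0$. Moreover, there are at most $\aleph_1$
Lipschitz degrees of Borel maps $\Baire\to K$.
\end{lemma}

\begin{proof}
Consider the game in whose round $d$ Player~I plays $z(d)$ and then
Player~II plays $y(d)$, and which II wins if $P(z)=Q(y)$. Strategies
for II are Lipschitz maps and strategies for I are contractions. By
Borel determinacy,
\begin{equation}\label{eq:det}
 P\not\le Q
 \iff
 \text{some contraction $\psi$ satisfies
 $P(\psi(y))\ne Q(y)$ for all $y$}.
\end{equation}

We claim that there is no sequence $(Q_a)_{a\in\N}$ with
$Q_a\not\le Q_b$ whenever $a<b$. Otherwise choose witnesses
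$\psi_{a,b}$ as in \eqref{eq:det}. For an infinite set
$A=\{a_0<a_1<\cdots\}\subseteq\N$ put $A'=A\setminus\{a_0\}$.
Lemma~\ref{lem:fixed} gives a Borel map $A\mapsto z_A$ with
$z_A=\psi_{a_0,a_1}(z_{A'})$. Then $A\mapsto Q_{\min A}(z_A)$ is Borel
and takes different values at $A$ and $A'$ for every $A$, contrary to
(F1).

If $\mathcal S$ had no finite subset as required, we could choose such
a sequence from $\mathcal S$ recursively. This proves the first
assertion. The claim also shows that antichains are finite and that
the strict relation ``$P\le Q$ and $Q\not\le P$'' is well-founded. By
\eqref{eq:det}, this relation is $\boldsymbol\Sigma^1_2$ on Borel
codes, so its rank is less than $\omega_2$ by (F2). Codes of the same
rank define maps that are equivalent or incomparable. Hence each rank
contains only finitely many Lipschitz degrees.
\end{proof}

We now construct the forest. A \emph{labeled tree} is a tree with
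oriented edges, called \emph{arcs}, in which each vertex $v$ has a
type $\tau(v)\in\Sigma$ and a \emph{capacity} $k(v)\in\N$, and each
arc $v\to w$ has a label $(i,j,s)$ with $i<n$, $j<k(w)$, and $s\in\N$.
We require the following.
\begin{enumerate}
\item[(T1)] For each $v$ and $i<n$, exactly one arc leaving $v$ has a
label with first entry $i$. Its head is denoted by $v_i$.
\item[(T2)] For each $w$ and $j<k(w)$, at most one arc entering $w$
has a label with second entry $j$. Such an arc \emph{occupies slot
$j$} of $w$.
\item[(T3)] For each $v$, we have
$(\tau(v);\tau(v_0),\dots,\tau(v_{n-1}))\in\Tup$, and $k(v_i)>k(v)$
for all $i<n$.
\end{enumerate}
Labeled trees are locally finite. Every type and capacity occur
together at a vertex of some labeled tree: choose images recursively,
increase the capacity by one at each step, and use only slot $0$.

A rooted labeled tree has no nontrivial automorphism, and up to
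isomorphism it is determined by the sequence of balls around its root.
There are countably many possible balls. So the isomorphism classes of
rooted labeled trees $(T,v)$ form a Polish space $Z$.

Let $\Gamma$ be the free group on generators $g_{i,j,s}$, where $i<n$
and $j,s\in\N$, acting on $2^\Gamma$ by the shift. The free part of
this action is comeager. By (F3) we may fix an invariant dense
$G_\delta$ set $Y\subseteq2^\Gamma$ on which the action is free and
its orbit relation is hyperfinite. Put $X_\Pi=Z\times Y$ and
\[
   h(T,v,\eta)=\tau(v),
   \qquad
   F_i(T,v,\eta)=(T,v_i,g_{i,j,s}\cdot\eta),
\]
where $(i,j,s)$ is the label of the arc $v\to v_i$. These maps are
Borel, and by (T3) they form an instance of $\Pi$.

\begin{lemma}[the forest]\label{lem:forest}
The functions of $X_\Pi$ are finite-to-one, and their graph is acyclic
and hyperfinite.
\end{lemma}

\begin{proof}
Fix $(T,v,\eta)\in X_\Pi$. There are unique elements
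$\gamma_w\in\Gamma$, for $w\in T$, such that $\gamma_v=1$ and
$\gamma_{w'}=g_{i,j,s}\gamma_w$ for each arc $w\to w'$ with label
$(i,j,s)$. Put $\iota(w)=(T,w,\gamma_w\cdot\eta)$. Then
$F_i(\iota(w))=\iota(w_i)$, and every $F_i$-preimage of $\iota(w)$ has
the form $\iota(w')$ with $w'_i=w$. Thus $\iota$ maps $T$ onto the
component of $(T,v,\eta)$, and every edge of that component is the
image of an arc.

Two arcs that both leave, or both enter, the same vertex have
different labels by (T1) and (T2). Hence the word read along a path in
$T$ is reduced, and the elements $\gamma_w$ are pairwise distinct. By
freeness, so are the points $\gamma_w\cdot\eta$. It follows that
$\iota$ is an isomorphism onto the component, which is therefore a
locally finite tree. It also follows that the projection
$X_\Pi\to Y$ maps each component injectively into an orbit.

Write the orbit relation of $Y$ as an increasing union of finite Borel
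equivalence relations $E_\ell$. Relate two points of $X_\Pi$ if they
lie in the same component and their projections are $E_\ell$-related.
These relations witness hyperfiniteness.
\end{proof}

To describe the games we cut rooted trees into parts. Fix a type and a
capacity $k$ for the root. The \emph{content} of a slot $j<k$ is the
arc occupying that slot of the root together with the whole subtree
behind that arc; it may be empty. For $J\subseteq k$, the
\emph{$J$-remainder} is the tree obtained by emptying the slots of the
root that belong to $J$. Conditions (T1)--(T3) link the two sides of
an arc only through the labels of that arc and of its endpoints. In
particular, the $J$-remainder and the contents of the slots in $J$ can
be chosen independently of one another.

\emph{Layer $d$} of a rooted tree, or of one of these parts, consists
of its vertices at distance $d+1$ from the root and the arcs joining
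them to vertices at distance $d$, with all their labels. A finite
sequence of layers of a part is \emph{legal} if it can be completed to
such a part. A legal sequence has at least one and at most countably
many legal one-step extensions, and an infinite sequence with legal
initial segments describes a part. Enumerating the one-step
extensions, with repetitions if necessary, we let every $y\in\Baire$
code a $J$-remainder in such a way that $y\res d$ determines its first
$d$ layers. Conversely, always taking the least index gives each
remainder a \emph{canonical code} $y$, for which $y\res d$ is
determined by the first $d$ layers.

Suppose now that $c\colon X_\Pi\to K$ is a Borel solution. Let
$\tau\in\Sigma$, $j<k$, $\eta\in Y$, and let $P\colon\Baire\to K$ be
Borel. In the game $\mathcal G(\tau,k,j,\eta,P)$ two players build a
point $z\in\Baire$ and a labeled tree $T$ whose root $v$ has type
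$\tau$ and capacity $k$. In round $d=0,1,\dots$,
\begin{itemize}
\item Player I plays $z(d)$ and layer $d$ of the content of slot $j$;
\item then Player II plays layer $d$ of the $\{j\}$-remainder.
\end{itemize}
Only legal moves are allowed, and II wins if
\[
   c(T,v,\eta)=P(z).
\]
This game is Borel, hence determined. Put
\[
 W(\tau,k,j,P)=
 \{\eta\in Y:\text{II has a winning strategy in }
   \mathcal G(\tau,k,j,\eta,P)\},
\]
a $\boldsymbol\Sigma^1_2$ set. If $P=Q\circ\theta$ with $\theta$
Lipschitz, then II can play the game for $P$ by following a strategy
for $Q$ against the moves $\theta(z)(d)$. Therefore
\begin{equation}\label{eq:monotone}
   P\le Q\ \Longrightarrow\ W(\tau,k,j,Q)\subseteq W(\tau,k,j,P).
\end{equation}

\begin{lemma}[a generic parameter]\label{lem:generic}
Assume $\MA$. There is $\eta\in Y$ such that, for all $\tau\in\Sigma$,
all $j<k$, and all Borel $P\colon\Baire\to K$, the set
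$W=W(\tau,k,j,P)$ satisfies:
\begin{enumerate}
\item if $W$ is meager, then $\eta\notin W$;
\item if $W$ is nonmeager, then for every $i<n$ there is $s\in\N$ with
$g_{i,j,s}\cdot\eta\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:monotone}, the set $W$ depends on $P$ only through its
Lipschitz degree. So by Lemma~\ref{lem:wqo} there are at most
$\aleph_1$ requirements, and by (F4) it suffices to show that each
holds for comeagerly many $\eta$. This is clear for (1).

For (2), fix $i$. By (F4), $W$ is comeager in some nonempty basic open
set $U$. Given another nonempty basic open set $V$, for all but
finitely many $s$ the sets $V$ and $g_{i,j,s}^{-1}\cdot U$ depend on
disjoint sets of coordinates, and so they intersect. Hence
$\bigcup_sg_{i,j,s}^{-1}\cdot U$ is open and dense. Removing from it
the meager set $\bigcup_sg_{i,j,s}^{-1}\cdot(U\setminus W)$ leaves a
comeager set of points satisfying the requirement.
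\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The instance $X_\Pi$ has the stated form by Lemma~\ref{lem:forest},
and (c) trivially implies (a). If (b) holds and $X$ is any instance,
apply Lemma~\ref{lem:fixed} with $\Phi_x=\Phi_{t(x)}$. By
\eqref{eq:scheme}, the map $x\mapsto P_{h(x)}(z_x)$ is a Borel
solution, so (c) holds. It remains to derive (b) from (a). Let $c$ be
a Borel solution of $X_\Pi$.

\emph{Step 1: absoluteness.}
Fix real codes for $\Pi$, $Y$, and $c$. The assertions that $Y$ is an
invariant dense $G_\delta$ set and that $c$ is a solution on
$Z\times Y$ are $\boldsymbol\Pi^1_1$, so they remain true in every
forcing extension. The existence of a scheme is a
$\boldsymbol\Sigma^1_2$ statement: it says that there is a real coding
countably many Borel maps and contractions for which
\eqref{eq:scheme} holds at all arguments. By (F5) we may therefore
assume $\MA$. Fix $\eta$ as in Lemma~\ref{lem:generic}.

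\emph{Step 2: the maps $P_\tau$.}
Fix $\tau\in\Sigma$. Call a Borel map $P\colon\Baire\to K$
\emph{$\tau$-easy} if for infinitely many $k$ there is $j<k$ such that
$W(\tau,k,j,P)$ is nonmeager, and \emph{$\tau$-hard} otherwise. By
Lemma~\ref{lem:wqo} there are $\tau$-hard maps $Q_0,\dots,Q_{r-1}$,
possibly with $r=0$, such that every $\tau$-hard map lies above one of
them. Since there are finitely many, we can choose $k_\tau\ge r$ so
large that $W(\tau,k_\tau,j,Q_a)$ is meager for all $a<r$ and
$j<k_\tau$. By Lemma~\ref{lem:generic}(1) and determinacy, for each
$a<r$ Player~I has a winning strategy $\alpha_a$ in
\[
   \mathcal G(\tau,k_\tau,a,\eta,Q_a).
\]
Note that these strategies use different slots. Put
$J=\{0,\dots,r-1\}$.

Given $y\in\Baire$, build a labeled tree $T_\tau(y)$, whose root $v$
has type $\tau$ and capacity $k_\tau$, as follows. Its $J$-remainder
is the one coded by $y$. For $a<r$, slot $a$ is filled by $\alpha_a$,
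which regards the rest of the tree, including the other slots in $J$,
as the moves of Player~II. This is a well-defined recursion, because
the move of $\alpha_a$ in round $d$ depends only on layers before $d$.
Along the way $\alpha_a$ produces a point $z_a(y)\in\Baire$. The same
observation shows that $y\mapsto z_a(y)$ is a contraction and that
$y\mapsto(T_\tau(y),v)$ is continuous. Define the Borel map
\[
   P_\tau(y)=c(T_\tau(y),v,\eta).
\]
Since each $\alpha_a$ is winning,
\begin{equation}\label{eq:diagonal}
   P_\tau(y)\ne Q_a(z_a(y))
   \qquad(a<r,\ y\in\Baire).
\end{equation}
By \eqref{eq:det} and \eqref{eq:diagonal}, we have
$Q_a\not\le P_\tau$ for every $a<r$. The choice of the $Q_a$ now shows
that \emph{$P_\tau$ is $\tau$-easy}.

\emph{Step 3: the contractions $\Phi_t$.}
Fix $t=(\tau;\sigma_0,\dots,\sigma_{n-1})\in\Tup$, and keep the
notation of Step~2 for the type $\tau$. For each $i<n$ the map
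$P_{\sigma_i}$ is $\sigma_i$-easy, so there are $\ell_i>k_\tau$ and
$j_i<\ell_i$ such that $W(\sigma_i,\ell_i,j_i,P_{\sigma_i})$ is
nonmeager. By Lemma~\ref{lem:generic}(2), this set contains
$\eta_i=g_{i,j_i,s_i}\cdot\eta$ for some $s_i$. Let $\beta_i$ be a
winning strategy for Player~II in
\[
   \mathcal G(\sigma_i,\ell_i,j_i,\eta_i,P_{\sigma_i}).
\]

Given $z_0,\dots,z_{n-1}\in\Baire$, we build a labeled tree $T$. Its
root $v$ has type $\tau$ and capacity $k_\tau$. The vertex $v_i$ has
type $\sigma_i$ and capacity $\ell_i$, and the arc $v\to v_i$ has
label $(i,j_i,s_i)$. The slots of $v$ outside $J$ are empty. The rest
of $T$ is built by the strategies.
\begin{itemize}
\item For $a<r$, slot $a$ of $v$ is filled by $\alpha_a$, exactly as
in Step~2.
\item For $i<n$, the subtree behind the arc $v\to v_i$ is the
$\{j_i\}$-remainder of $(T,v_i)$, and it is built by $\beta_i$. The
opposing moves are $z_i$ and the content of slot $j_i$ of $v_i$, which
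consists of $v$ and all the other branches at $v$.
\end{itemize}

Let us check that this is a recursion on the layers of $(T,v)$.
Layer~$0$ consists of the prescribed data and the first moves of the
$\alpha_a$. Suppose that layers $0,\dots,d$ have been built. In slot
$a$, layer $d+1$ is given by the move of $\alpha_a$ in round $d+1$,
which depends only on those layers. Behind the arc $v\to v_i$, layer
$d+1$ is the move of $\beta_i$ in round $d$. That move depends on
$z_i\res(d+1)$ and on layers $0,\dots,d$ of the content of slot $j_i$
of $v_i$. The vertices of those layers lie within distance $d$ of $v$,
so they have already been built. At every stage the part built by each
strategy is legal, and any completions of these parts combine to a
labeled tree. Hence all the moves presented to the strategies are
legal.

By induction, layers $0,\dots,d$ of $(T,v)$ depend only on
$z_0\res d,\dots,z_{n-1}\res d$. Thus, if
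$y=\Phi_t(z_0,\dots,z_{n-1})$ denotes the canonical code of the
$J$-remainder of $(T,v)$, then $\Phi_t$ is a contraction.

Finally, put $x=(T,v,\eta)\in X_\Pi$, so that $t(x)=t$. The slots in
$J$ were filled by the $\alpha_a$, so $T=T_\tau(y)$ and
\[
   c(x)=P_\tau\bigl(\Phi_t(z_0,\dots,z_{n-1})\bigr).
\]
Also $F_i(x)=(T,v_i,\eta_i)$, and $\beta_i$ is winning, so
\[
   c(F_i(x))=P_{\sigma_i}(z_i)\qquad(i<n).
\]
Since $c$ is a solution, \eqref{eq:scheme} holds. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m\ge2$ and $q\ge1$ let $\Pi^n_{m,q}$ be the following local
problem. It has $m$ types and $q$ colors. The set $\Tup$, and likewise
each $R_t$, consists of the tuples whose first entry differs from all
the other entries. Thus an instance is a family of $n$ functions
without fixed points together with a proper Borel $m$-coloring, and a
solution is a proper $q$-coloring. We claim that, for $q<m$,
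\begin{equation}\label{eq:reduction}
 \text{every instance of $\Pi^n_{m,q}$ has a Borel solution}
 \iff u(n)\le q.
\end{equation}

The implication from right to left is immediate. For the converse,
first let $G_F$ have a proper Borel $m$-coloring. Add two points, of
colors $0$ and $1$, which are interchanged by all the $F_i$. Whenever
$F_i(x)=x$, redefine $F_i(x)$ to be the first new point whose color
differs from that of $x$. The result is an instance whose graph
contains $G_F$, so $\chiB(G_F)\le q$. Next let $G_F$ have a proper
Borel coloring with any finite number $\ell>q$ of colors. The subgraph
induced on the union of $q+1\le m$ color classes is again generated by
$n$ Borel functions, so it can be recolored with $q$ of those colors.
This lowers $\ell$ by one, and repeating proves \eqref{eq:reduction}.

The instance that Theorem~\ref{thm:transfer} associates with
$\Pi^n_{m,q}$ does not depend on $q$; let $G_{n,m}$ be its graph. The
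type map is a proper Borel $m$-coloring, so
$\chiB(G_{n,m})\le\min\{m,u(n)\}$. If $q=\chiB(G_{n,m})$ is less than
$m$, then Theorem~\ref{thm:transfer} and \eqref{eq:reduction} give
$u(n)\le q$. Hence $\chiB(G_{n,m})=\min\{m,u(n)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:super}]
Put $q=u(n)-1$ and $q'=u(n')-1$, and suppose that $u(n+n')\le q+q'$.
Let $m=q+q'+1$. By Theorem~\ref{thm:transfer}, the problem
$\Pi^{n+n'}_{m,q+q'}$ has a scheme $(P_\tau,\Phi_t)$. Split its colors
into disjoint sets $C$ and $C'$ of sizes $q$ and $q'$.

For a type $\tau$ and types $\sigma_0,\dots,\sigma_{n-1}$ different
from $\tau$, consider the following Borel game. In round $d$, Player~I
plays $z(d)$ and then Player~II plays $z_0(d),\dots,z_{n-1}(d)$.
Player~I wins if
\[
   P_\tau(z)\in C\setminus\{P_{\sigma_i}(z_i):i<n\}.
\]
Call $\tau$ \emph{$C$-good} if I has a winning strategy for every
choice of the $\sigma_i$. Define \emph{$C'$-good} in the same way,
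with $n'$ and $C'$ in place of $n$ and $C$.

At most $q$ types are $C$-good. Otherwise, identify $q+1$ of them with
the types of $\Pi^n_{q+1,q}$. The winning strategies for I are
contractions, so we can apply Lemma~\ref{lem:fixed} to them on any
instance of that problem. The map $x\mapsto P_{h(x)}(z_x)$ is then a
proper Borel coloring with values in $C$. By \eqref{eq:reduction} this
gives $u(n)\le q$, which is false. Likewise, at most $q'$ types are
$C'$-good.

So some type $\tau$ is neither. By determinacy, II has a winning
strategy in one game of each kind for $\tau$. Together these give
types $\sigma_i\ne\tau$ and Lipschitz maps $\theta_i$, for $i<n+n'$,
such that
\[
   P_\tau(z)\in\{P_{\sigma_i}(\theta_i(z)):i<n+n'\}
   \qquad(z\in\Baire).
\]
Let $t=(\tau;\sigma_0,\dots,\sigma_{n+n'-1})$. The map
$z\mapsto\Phi_t(\theta_0(z),\dots,\theta_{n+n'-1}(z))$ is a
contraction and hence has a fixed point. At that point the last
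display contradicts \eqref{eq:scheme}. The remaining assertions follow
from $u(1)=3$ and $u(n)\ge2n+1$.
\end{proof}

\begin{remark}
The forest $X_\Pi$ has one more finiteness property. Capacities
increase along arcs, so each point has only finitely many preimages
under all compositions of the $F_i$ taken together. A Borel solution
may inspect this entire finite set, and Theorem~\ref{thm:transfer}
shows that doing so never makes an unsolvable local problem solvable.
\end{remark}

\end{document}
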